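# Out of Their Depth: a Non-Convex Approach to Perspective Structure from Motion with Missing Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structure from motion asks for $m$ cameras and $n$ points in space, given the images of some of the points in some of the cameras. For affine cameras this is low-rank matrix completion. For perspective cameras every observation is divided by an unknown depth, and the available methods either lack a global guarantee or need cameras that share several points. We treat the inverse depths as unknown gains and adapt an idea from blind calibration: keep the unknowns in an $\ell_\infty$ box, over which sampled averages concentrate uniformly. For non-degenerate scenes and randomly missing data this gives polynomial-time algorithms with three guarantees. First, $O(m+n)$ observations suffice to recover all but a small fraction of the cameras and points to any precision, even if a small fraction of the data is adversarial. Second, a scene in general position is recovered in full at the exact identifiability threshold, where every camera sees six points and every point is seen twice. Third, at a constant multiple of that sampling rate, projected gradient descent on the reprojection error attains the parametric error rate under Gaussian noise.

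*Keywords: Structure from motion, bundle adjustment, non-convex optimisation, sample complexity, bilinear inverse problems.*

## 1 Introduction

Recovering cameras and three-dimensional structure from image correspondences is the basic inverse problem of multi-view geometry [2]. In practice each point is seen by few cameras, and the reprojection error is minimised locally by bundle adjustment [3]. With missing data, global minimisation is NP-hard in the worst case [4].

Affine cameras produce a low-rank matrix of images [5], so matrix completion [6,7] recovers them from a nearly linear number of random observations. This paper asks whether the same is true of *perspective* cameras, whose image matrix is generally not of low rank. We show that it is, and determine the exact sampling threshold.

Our starting point is the work of Cambareri and Jacques [1] on linear measurements with unknown gains. They confine the gains to an $\ell_\infty$ box and prove concentration for all weights in the box at once, at a cost nearly linear in the number of unknowns. An initialisation followed by descent within the box then converges. Inverse depths are gains of this kind, except that there is one per observation and the subspace containing the depths is itself unknown.

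### 1.1 Imaging Models

**Definition 1.1 (Perspective Model with Missing Data).** A *scene* $\theta$ consists of cameras $P_j\in\mathbb R^{3\times4}$, $j\in[m]$, and points $X_i\in\mathbb R^4$, $i\in[n]$, called its *blocks*. The *depths* are $d_{ij}=(P_jX_i)_3$. The *images* $u_{ij}\in\mathbb R^2$ are defined by
$$\tilde u_{ij}:=(u_{ij},1)=d_{ij}^{-1}P_jX_i .$$
We observe $y_{ij}\approx u_{ij}$ for $(i,j)\in\Omega\subset[n]\times[m]$.

For invertible $H$ and non-zero $t_j,s_i$, the *copy* $(t_jP_jH^{-1},\,s_iHX_i)$ has the same images. Recovery is therefore up to a copy. Unless stated otherwise, blocks have unit Euclidean norm. The *centre* $O_j$ is a unit vector with $P_jO_j=0$.

**Definition 1.2 (Regular Scene).** A scene is *$\kappa$-regular* if:

- **(R1)** $|d_{ij}|\ge\kappa$ for all $i,j$;
- **(R2)** $\sigma_3(P_j)\ge\kappa$ for all $j$;
- **(R3)** $\frac1n\sum_i\psi(X_i)^2\ge\kappa^2\max_{\|X\|=1}\psi(X)^2$ for every cubic form $\psi$;
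- **(R4)** $\frac1m\sum_j\operatorname{dist}(O_j,V)^2\ge\kappa^2$ for every two-dimensional subspace $V\subset\mathbb R^4$.

Thus depths stay away from zero, cameras have full rank, the points do not cluster near a cubic surface, and the centres do not cluster near a line. Any fixed ratio between depths is allowed. Scenes drawn i.i.d. from compactly supported laws with the corresponding qualitative properties are regular with high probability, with $\kappa$ independent of $m,n$.

For a rate $p\in(0,1]$, write $\operatorname{Av}w=\frac1{mn}\sum_{i,j}w_{ij}$ and $\operatorname{Av}_\Omega w=\frac1{pmn}\sum_{(i,j)\in\Omega}w_{ij}$.

**Definition 1.3 (Visibility).** The set $\Omega$ is *$\varepsilon$-uniform* if
$$|\operatorname{Av}_\Omega(a_ib_j)-\operatorname{Av}(a_ib_j)|\le\varepsilon\quad\text{for all }a\in[-1,1]^n,\ b\in[-1,1]^m .$$
It is *Bernoulli$(p)$* if it contains each pair independently with probability $p$.

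A Bernoulli set of expected size $O(\varepsilon^{-2}(m+n))$ is already $\varepsilon$-uniform with high probability (Lemma A.1).

### 1.2 Relation to Prior Works

*General Literature on Projective Reconstruction:* Sturm and Triggs [10] estimate the depths and then factorise. Iterative versions can converge to trivial solutions [11], and Nasihatkon et al. [12] characterise the false solutions for complete data. Nuclear-norm relaxations [13] and surrogate objectives with wide basins [14] handle missing data empirically; see [15] for a survey of global solvers. We know of no earlier polynomial-time recovery guarantee for perspective cameras from a nearly linear number of observations.

*Minimal Solvers:* Algebraic pipelines [2] first solve a small subproblem. Two views need at least five common points, even if calibrated. For $m=n$ and Bernoulli visibility the expected number of such pairs of views is $O(n^7p^{10})$, so these pipelines need at least of order $n^{13/10}$ observations. At $p=O(\log n/n)$, with high probability no subgraph of bounded size has more edges than vertices. There is then no small subproblem to start from.

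*Matrix Completion:* The order-optimal rate for low-rank matrices has recently been established [8,9]. These results cover affine cameras but not unknown depths.

*Hand, Lee and Voroninski [16]:* This is the closest recovery theorem that we know. It recovers camera locations and points from corrupted observations on a random bipartite graph, for *known* orientations and in high ambient dimension. Recent guarantees for camera locations take pairwise directions in a common frame as input, with edge density at least of order $\sqrt{\log n/n}$ [17] or on the complete graph [18]. Here the camera matrices are entirely unknown.

*Cambareri and Jacques [1]:* From this work we take the box constraint, uniform concentration over bounded weights, and the scheme of initialisation followed by a regularity condition. Their initialisation sets all gains to one, and their guarantees need the gains to be close to one. We instead complete the images approximately, and apply two-view geometry to cameras that may share no observed point.

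*Other Tools:* The eight-point method [19], linear resection and triangulation [2] are classical. Max-norm completion from uniform patterns follows [20], and the use of Grothendieck's inequality on sparse random graphs follows [21]. The approximate low rank of analytic kernels is used in [22].

### 1.3 Main Contributions and Outline

For $\kappa$-regular scenes we prove the following.

1. $O(m+n)$ observations suffice to recover all but a small fraction of the blocks, deterministically and despite outliers (Thm. 3.1). This is order-optimal, as a scene has $11m+3n-15$ degrees of freedom.
2. For scenes in general position, full recovery in polynomial time is possible whenever it is possible at all under Bernoulli visibility (Thm. 4.1).
3. Under Gaussian noise, the mean-square error is $O(\sigma^2(m+n)/(pmn))$ (Thm. 5.1).

Sec. 2 describes the geometry of complete data. Secs. 3–5 give the algorithms and their guarantees. All proofs are in the appendices.

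### 1.4 Notation and Conventions

Let $N=m+n$ and $\ell=\min(m,n)$. The norm $\|\cdot\|$ is Euclidean or Frobenius, $\sigma_k$ is the $k$-th largest singular value, and $M^+$ is the pseudoinverse. We write $[e]_\times v=e\times v$, and $\|a\wedge b\|$ for the area spanned by $a,b$. For a perturbation $\Delta=(\Delta P_j,\Delta X_i)$,
$$\|\Delta\|^2=\tfrac1m\textstyle\sum_j\|\Delta P_j\|^2+\tfrac1n\sum_i\|\Delta X_i\|^2,$$
and $\|\Delta\|_\infty$ is the largest block norm. The *max norm* $\|W\|_{\max}$ is the least value of $\max_i\|a_i\|\max_j\|b_j\|$ over factorisations $W_{ij}=\langle a_i,b_j\rangle$.

The constants $c,C$, and those in $O(\cdot)$, depend only on $\kappa$, and polynomially so. A copy is *bounded* if $H$ has condition number $K\le C$. Directly from Def. 1.2, such a copy is $\kappa/K^3$-regular. Weights $\omega_i$ are *admissible* if $c|\lambda(X_i)|\le|\omega_i|\le C$ for some linear form $\lambda$ of norm one; $\omega_i=1$ is an example.

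Convex programs and singular value decompositions are treated as exactly solvable. The proofs tolerate errors that are a fixed power of the target accuracy.

## 2 A Non-Convex Approach to Structure from Motion

### 2.1 The Reconstruction Problem

Bundle adjustment minimises
$$f(\theta)=\tfrac12\operatorname{Av}_\Omega\|u_{ij}(\theta)-y_{ij}\|^2 .\tag{2.1}$$
We also use the bilinear residual $\tilde y_{ij}\times P_jX_i$, from which the gain has been eliminated. With $O(N)$ random observations some blocks are never seen, so we measure progress as follows.

**Definition 2.1 (Closeness).** An estimate is *$(r,\alpha)$-close* to $\theta$ if all but $\alpha m$ cameras and all but $\alpha n$ points are within $r$ of the corresponding blocks of $\theta$, up to sign. These blocks are called *accurate*.

### 2.2 The Geometry of Complete Data

Throughout this subsection $\theta$ is regular.

**Proposition 2.1 (Resection and Intersection).** For admissible weights and all $i,j,M,Z$,
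$$\tfrac1n\sum_{i'}\omega_{i'}^2\|P_jX_{i'}\times MX_{i'}\|^2\ge c\operatorname{dist}(M,\mathbb RP_j)^2,$$
$$\tfrac1m\sum_{j'}\|P_{j'}X_i\times P_{j'}Z\|^2\ge c\operatorname{dist}(Z,\mathbb RX_i)^2 .$$

For two cameras, labelled $1$ and $2$, define
$$e=P_2O_1,\qquad B=P_2P_1^+,\qquad F=[e]_\times B,\qquad \varphi(F')^2=\tfrac1n\textstyle\sum_i(\tilde u_{i2}^\top F'\tilde u_{i1})^2 .$$
Let $\Pi$ be the projection on $e^\perp$. Let $\sigma_8(\varphi)$ be the second smallest singular value of this seminorm on $\mathbb R^{3\times3}$.

**Proposition 2.2 (Two Views).**

(a) For each choice of camera 1, at least $\kappa^4m/2$ choices of camera 2 have $\|e\|^2\ge\kappa^4/2$.

(b) Always $\varphi(F)=0$, $\sigma_2(F)\ge\kappa\|e\|$ and $\sigma_8(\varphi)\le C\|e\|$.

(c) If $\|e\|\ge c$, then $\varphi(F')\ge c'\operatorname{dist}(F',\mathbb RF)$ for all $F'$.

The infinitesimal copies form the subspace
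$$\mathcal G=\{(t_jP_j-P_jG,\ s_iX_i+GX_i):\ \operatorname{tr}G=0,\ t\in\mathbb R^m,\ s\in\mathbb R^n\}.$$
Put $R_{ij}(\Delta)=\|P_jX_i\times(\Delta P_jX_i+P_j\Delta X_i)\|$ and $R(\Delta)^2=\operatorname{Av}R_{ij}(\Delta)^2$.

**Proposition 2.3 (Rigidity).** Every $\Delta$ can be written as $g+\Delta'$ with $g\in\mathcal G$ and $\|\Delta'\|\le CR(\Delta)$. The parameters of $g$ satisfy
$$\|G\|^2+\tfrac1m\textstyle\sum_jt_j^2+\tfrac1n\sum_is_i^2\le C\|\Delta\|^2 .$$

## 3 Reconstruction by Descent in Shrinking Boxes

In this section $\Omega$ is $\varepsilon$-uniform. At most $\varepsilon pmn$ observations are arbitrary *outliers*, and the others satisfy $\|y_{ij}-u_{ij}\|\le\sigma$. Since $\|\tilde u_{ij}\|\le1/\kappa$, we first project each $y_{ij}$ on the disc of radius $1/\kappa$, which increases no error.

### 3.1 Descent Algorithm

We use two operations. Both normalise each block they compute.

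**Sweep.** Given points $\check X_i$, let $\hat P_j$ minimise $\sum_{i:(i,j)\in\Omega}\|\tilde y_{ij}\times M\check X_i\|$. Then let $\hat X_i$ minimise $\sum_{j:(i,j)\in\Omega}\|\tilde y_{ij}\times\hat P_jZ\|$. Each minimum is over arguments whose largest entry has modulus one, so it amounts to at most twelve convex programs.

**Box step of radius $r$.** Given $\hat\theta$, let
$$\rho_{ij}(\Delta)=\tilde y_{ij}\times(\hat P_j\hat X_i+\Delta P_j\hat X_i+\hat P_j\Delta X_i).$$
Keep the observations with $\|\rho_{ij}(0)\|\le3r/\kappa$. Minimise the sum of $\|\rho_{ij}(\Delta)\|^2$ over them subject to $\|\Delta\|_\infty\le r$, and return $\hat\theta+\Delta$.

Let $\Lambda=\sum_{k\ge0}(2k+3)^2(1-\kappa^2)^k$. Let $\delta\ll r_0$ be small constants depending on $\kappa$.

> **Algorithm 1** (target accuracy $\tau$).
>
> 1. *Completion.* Minimise $\sum_\Omega\|v_{ij}-y_{ij}\|^2$ over arrays $v$ whose two coordinate matrices have max norm at most $\Lambda$.
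> 2. *Choice of views.* Call $(v_{ij})_{i\in[n]}$ a view. It is *popular* if at least $\delta^{13}m$ views lie within root-mean-square distance $3\delta$ of it. Fix a popular view $v_{\cdot1}$. Choose the popular view $v_{\cdot2}$ maximising $\sigma_8(\hat\varphi)$, where $\hat\varphi$ is $\varphi$ computed from $v$.
> 3. *Triangulation.* Let $\hat F$ be a unit minimiser of $\hat\varphi$, let $\hat e$ be a unit minimiser of $\|\hat F^\top\hat e\|$, and let $\hat B=-[\hat e]_\times\hat F$. With $\hat a_i=\tilde v_{i2}\times\hat e$ and $\hat b_i=\tilde v_{i2}\times\hat B\tilde v_{i1}$, set
> $$\check X_i=\big(\|\hat a_i\|\tilde v_{i1},\ -\langle\hat a_i,\hat b_i\rangle/\|\hat a_i\|\big),$$
> or $\check X_i=0$ if $\hat a_i=0$.
> 4. Sweep from $\check X$, and set $r=r_0$.
> 5. While $r>\tau$: take a box step of radius $r$, sweep from the resulting points, and halve $r$.

### 3.2 Convergence Guarantees

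Let the true scene $\theta^\star$ be $\kappa$-regular.

**Proposition 3.1 (Initialisation Proximity).** If $\delta\le c$ and $\varepsilon+\sigma^2\le c\delta^{16}$, there are a bounded copy $\theta$ of $\theta^\star$ and admissible weights such that
$$\|\check X_i\|\le C,\qquad \tfrac1n\textstyle\sum_i\|\check X_i-\omega_iX_i\|^2\le C\delta^2 .$$
The constants do not depend on $\delta$.

The two operations have complementary effects. A sweep shrinks the set of inaccurate blocks but loses a constant factor in accuracy. A box step improves the accuracy but enlarges that set.

**Proposition 3.2 (Sweep).** There is $\beta=\beta(\kappa)>0$ with the following property. Let $\theta$ be a bounded copy, $\omega$ admissible and $\varepsilon\le c$. Suppose $\|\check X_i\|\le C$ for all $i$, and $\|\check X_i-\omega_iX_i\|\le r$ for all but $\beta n$ points. Then the sweep returns an estimate that is $(C(r+\sigma),C\varepsilon)$-close to $\theta$.

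**Proposition 3.3 (Regularity Condition in a Box).** Let $\hat\theta$ be $(r,\alpha)$-close to a bounded copy $\theta$. Suppose $\varepsilon\le\alpha$ and $\eta:=\sqrt\alpha+r+\sigma/r\le c$. Then the box step returns an estimate that is $(C\eta r,\beta)$-close to a copy of $\theta$ with $H=I+O(r)$.

**Theorem 3.1 (Recovery from $O(m+n)$ Observations).** There are $\varepsilon_0,C>0$, depending polynomially on $\kappa$, such that the following holds for $\varepsilon,\sigma\le\varepsilon_0$ and every $\tau\in(0,1]$ with $\tau\ge C\sigma$. Algorithm 1 stops after $O(\log(2/\tau))$ iterations, and its output is $(\tau,C\varepsilon)$-close to a bounded copy of $\theta^\star$.

The theorem is deterministic. One uniform pattern serves all regular scenes and all choices of outliers.

## 4 Reconstruction at the Identifiability Threshold

Now let the data be exact and $\Omega$ be Bernoulli$(p)$. A camera that sees at most five points has at most ten linear constraints on its eleven degrees of freedom. A point seen at most once can slide along a ray. The expected number of such *deficient* blocks is
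$$\mu=m\,\mathbb P[\mathrm{Bin}(n,p)\le5]+n\,\mathbb P[\mathrm{Bin}(m,p)\le1].$$

**Definition 4.1 (General Position).** A scene is in *general position*, with parameter $\gamma\in(0,1]$, if
$$\sum_{i\in I}\|P_jX_i\times MX_i\|\ge\gamma\operatorname{dist}(M,\mathbb RP_j),\qquad \sum_{j\in J}\|P_jX_i\times P_jZ\|\ge\gamma\operatorname{dist}(Z,\mathbb RX_i).$$
The first inequality is required for every camera $j$ and every set $I$ of six points. The second is required for every point $i$ and every pair $J$ of cameras.

Six generic points determine a camera, and two generic rays determine a point [2]. So almost every scene has $\gamma>0$.

As in [25], we write $\Omega=\Omega_1\cup\Omega_2$ with independent Bernoulli$(q)$ sets, where $(1-q)^2=1-p$ and hence $q\ge p/2$. Given $\Omega$, the pair is drawn from its conditional law.

> **Algorithm 2.** Run Algorithm 1 on $\Omega_1$. Call a pair in $\Omega_2$ *consistent* if $\|\tilde y_{ij}\times\hat P_j\hat X_i\|\le3\tau/\kappa$. Mark as *solved* the cameras in at least $qn/2$ consistent pairs and the points in at least $qm/2$.
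>
> While some unsolved camera has six solved neighbours in $\Omega$, or some unsolved point has two, recompute it from these neighbours as the unit least-squares minimiser of the bilinear residuals, and mark it solved.

**Theorem 4.1 (Exact Threshold).** Fix $\kappa$. Consider $\kappa$-regular scenes in general position, with $N\to\infty$ and $p\le1/2$.

(a) If $\mu\to0$, then with probability tending to one Algorithm 2 returns *every* block within $(C/\gamma)^{N+1}\tau$ of a copy of $\theta^\star$.

(b) With probability at least $1-e^{-\mu/2}$, the data do not determine the scene up to a copy.

Accuracy $\xi$ thus takes time polynomial in $N$, $\log(1/\gamma)$ and $\log(1/\xi)$. For $m=n$, the condition $\mu\to0$ reads $pn-\log n-5\log\log n\to\infty$.

## 5 Reconstruction in the Presence of Noise

Let $\Omega$ be Bernoulli$(p)$ and $y_{ij}=u_{ij}+\sigma z_{ij}$, with independent $z_{ij}\sim\mathcal N(0,I_2)$. Theorem 3.1 gives an error of order $\sigma$. To average the noise out, we minimise (2.1), with the unprojected data, in a fixed box.

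Run Algorithm 1 on $\Omega_1$ with a small constant $\tau$, then sweep once on $\Omega_2$. Call the result $\theta^0$.

Let $\mathcal T$ be the space of perturbations whose blocks are orthogonal to those of $\theta^0$, and let $\Pi_{\mathcal T}$ be the projection on it. For traceless $G$ put $\Gamma(G)=\Pi_{\mathcal T}(-P_j^0G,\ GX_i^0)$, and let $\Pi_\Gamma$ be the projection on the range of $\Gamma$. For a small constant $r$, define
$$\mathcal B=\{\theta^0+\Delta:\Delta\in\mathcal T,\ \|\Delta\|_\infty\le r\},\qquad f_\Gamma(\theta)=f(\theta)+\tfrac12\|\Pi_\Gamma(\theta-\theta^0)\|^2 .$$
The penalty selects one copy of the scene. With a constant step $\nu$, we iterate
$$\theta^{k+1}=\mathcal P_{\mathcal B}\big(\theta^k-\nu\nabla f_\Gamma(\theta^k)\big).\tag{5.1}$$
Gradients and projections refer to the norm of Sec. 1.4. An iteration costs $O(|\Omega|+N)$ operations.

**Proposition 5.1 (Initialisation Proximity in the Presence of Noise).** Fix $\delta_0\in(0,1)$ and let $\tau=c\delta_0$. If $p\ell\ge C\log N$ and $\sigma\le c'\delta_0$, then with probability $1-O(N^{-4})$ some bounded copy $\theta'$ satisfies $\|\theta^0-\theta'\|_\infty\le\delta_0$.

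**Proposition 5.2 (Regularity Condition in the Presence of Noise).** Suppose in addition that $r\le c$ and $\delta_0\le cr$. With probability $1-O(N^{-4})$,
$$c\|\Delta\|^2\le D^2f_\Gamma(\theta)[\Delta,\Delta]\le C\|\Delta\|^2\qquad\text{for all }\theta\in\mathcal B,\ \Delta\in\mathcal T .$$
Moreover, $\mathcal B$ contains a bounded copy $\theta^\circ$ of $\theta^\star$, with blocks of norm in $[1,2]$, at which the penalty vanishes.

**Theorem 5.1 (Stable Recovery).** Let $\theta^\star$ be $\kappa$-regular, $p\min(m,n)\ge C\log N$ and $\sigma\le c$. With probability at least $1-N^{-1}$, for all $k$,
$$\|\theta^k-\theta^\circ\|\le C(1-c)^k+C\sigma\sqrt{\frac{m+n}{pmn}} .$$

The last term has the order of the Cramér–Rao bound. Even with all cameras known, the Fisher information on a point is $O(pm/\sigma^2)$. With all points known, that on a camera is $O(pn/\sigma^2)$.

## 6 Conclusion

For regular scenes with randomly missing data, perspective structure from motion is solvable in polynomial time down to the identifiability threshold. Unknown depths do not change the order of the sample complexity or of the statistical error.

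Our results have three limitations. The reconstruction is projective, so a metric one requires the usual calibration step [2]. Uniform visibility does not model systematic occlusion or sequential capture. Finally, the powers of $1/\kappa$ in the constants are large, and we report no experiments.

# Appendices

## A Technical Tools

**Lemma A.1 (Concentration over Bounded Weights).** Let $\varepsilon\in(0,1)$, and let $\chi_{ij}$ be the indicator of $\Omega$.

(a) If $pmn\ge C\varepsilon^{-2}N$, a Bernoulli$(p)$ set is $\varepsilon$-uniform with probability at least $1-e^{-N}$.

(b) If $\Omega$ is $\varepsilon$-uniform, then $|\operatorname{Av}_\Omega w-\operatorname{Av}w|\le2\varepsilon\|w\|_{\max}$. In particular, this difference is $O(\varepsilon)$ whenever $w_{ij}$ is a fixed polynomial in bounded vectors $a_i,b_j$, however these vectors are chosen.

(c) Let $\Omega$ be Bernoulli$(p)$ with $p\ell\ge C\varepsilon^{-2}\log N$, and fix an array with $|w_{ij}|\le1$. With probability at least $1-N^{-4}$, the matrix $((\chi_{ij}-p)w_{ij})$ has all sums over $i$ at most $\varepsilon pn$ in modulus, all sums over $j$ at most $\varepsilon pm$ in modulus, and spectral norm at most $\varepsilon p\sqrt{mn}$.

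*Proof.* (a) It suffices to consider the $2^N$ pairs of sign vectors. By Bernstein's inequality each fails with probability at most $2e^{-3\varepsilon^2pmn/8}$.

(b) This is Grothendieck's inequality, whose constant is below 2. Each monomial is a bounded rank-one array.

(c) For the sums, use Bernstein's inequality and a union bound. For the norm, the matrix Bernstein inequality [24] bounds the probability of exceeding $t$ by $N\exp(-t^2/(2v+2t/3))$, with $v=p\max(m,n)$. Take $t=\varepsilon p\sqrt{mn}$. ∎

**Lemma A.2 (Proportional Maps).** Let $M,M':\mathbb R^4\to\mathbb R^k$ be linear, with $2\le k\le4$ and $c\le\sigma_k(M)\le\sigma_1(M)\le C$. If $\|M'X\wedge MX\|\le\xi$ for all unit $X$, then $M'=sM+O(\xi)$ for some scalar $s$.

*Proof.* After a bounded change of variables, $MX=(x_1,\dots,x_k)$. For $a\ne b$ in $[k]$, the quadratic form $(M'X)_ax_b-(M'X)_bx_a$ has coefficients $O(\xi)$. For $l\neq a$, its coefficient of $x_lx_b$ is $M'_{al}$. Its coefficient of $x_ax_b$ is $M'_{aa}-M'_{bb}$. ∎

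**Lemma A.3 (Robust Fit).** Let $x_0$ be a unit vector in dimension at most 12. Let $A_l,\hat A_l$, for $l\in I_g\cup I_b$, be linear maps of norm at most $C$ with $A_lx_0=0$. Suppose that for some $D>0$,
$$\sum_{I_g}\|\hat A_l-A_l\|\le rD,\qquad\sum_{I_g}\|A_lw\|\ge c_0D\|w\|\ \text{ for all }w\perp x_0,\qquad|I_b|\le c\,c_0D .$$
Then every minimiser of $\sum_l\|\hat A_lx\|$ over $\|x\|_\infty=1$ is, after normalisation, within $O(r/c_0)$ of $\pm x_0$.

*Proof.* Put $\bar x=x_0/\|x_0\|_\infty$. Write the minimiser, up to sign, as $x=t\bar x+w$ with $t\ge0$ and $w\perp x_0$. Then $|t-1|\le\|w\|$, so $\|x-\bar x\|\le5\|w\|$. Comparing the costs of $x$ and $\bar x$ gives
$$0\ge c_0D\|w\|-8rD-5C|I_b|\,\|w\| .$$
The last term is at most half of the first if $c$ is small. Hence $\|w\|\le16r/c_0$. ∎

## B Proofs on the Geometry of Complete Data

A product of non-zero forms is non-zero. By compactness, the norm of the product of a linear and a quadratic form is therefore at least an absolute constant times the product of their norms. So (R3) gives, for every quadratic form $\psi$ and all admissible weights,
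$$\tfrac1n\textstyle\sum_i\omega_i^2\psi(X_i)^2\ge c\max_{\|X\|=1}\psi(X)^2 .\tag{B.1}$$
Applying this to the components of $GX\wedge X$, and then Lemma A.2 with $M=I$, gives
$$\tfrac1n\textstyle\sum_i\operatorname{dist}(GX_i,\mathbb RX_i)^2\ge c\|G\|^2\qquad\text{if }\operatorname{tr}G=0 .\tag{B.2}$$

*Proof of Prop. 2.1.* For the first bound, apply (B.1) to the components of $P_jX\times MX$, and then Lemma A.2.

For the second, we may take $Z$ of unit norm and orthogonal to $X_i$. The singular values of $P_j$ on $O_j^\perp$ are at least $\kappa$. The projections of $X_i,Z$ on $O_j^\perp$ span an area equal to $\operatorname{dist}(O_j,\operatorname{span}(X_i,Z))$. Hence
$$\|P_jX_i\times P_jZ\|\ge\kappa^2\operatorname{dist}(O_j,\operatorname{span}(X_i,Z)),$$
and (R4) concludes. ∎

*Proof of Prop. 2.2.* (a) We have $1\ge\|P_jO_1\|\ge\kappa\operatorname{dist}(O_j,\mathbb RO_1)$. By (R4), the mean of $\|P_jO_1\|^2$ over $j$ is at least $\kappa^4$. The claim follows.

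(b) Since $P_2=BP_1+eO_1^\top$, we have $FP_1=[e]_\times P_2$. This gives $\varphi(F)=0$ and $\sigma_2(F)\ge\kappa\|e\|$. For $v\in\mathbb R^3$,
$$(P_2X)^\top[v]_\times BP_1X=\langle O_1,X\rangle\,e^\top(v\times BP_1X),$$
so $\varphi([v]_\times B)\le C\|e\|\|v\|$. If $\|e\|\le\kappa/2$, then $\sigma_3(B)\ge\kappa/2$. Thus $\varphi(F')\le C\|e\|\|F'\|$ on a three-dimensional subspace. If $\|e\|>\kappa/2$, the bound on $\sigma_8$ is trivial.

(c) Let $\xi=\varphi(F')$. By (B.1), the form $\psi(X)=(P_2X)^\top F'P_1X$ is $O(\xi)$ on bounded sets. Since $\psi(X+O_1)-\psi(X)=e^\top F'P_1X$, we get $e^\top F'=O(\xi)$. Hence $F'=[e]_\times M+O(\xi)$ for some $M$ with range in $e^\perp$.

It follows that $\|MP_1X\wedge\Pi P_2X\|=O(\xi)$ for unit $X$. As $\sigma_2(\Pi P_2)\ge\kappa$, Lemma A.2 gives $MP_1=s\Pi P_2+O(\xi)$. Multiplying by $[e]_\times$ on the left and $P_1^+$ on the right gives $F'=sF+O(\xi)$. ∎

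*Proof of Prop. 2.3.* Adding an element of $\mathcal G$ to $\Delta$ changes no $R_{ij}$. The trace of $G$ can always be absorbed in $s$ and $t$. We use this freedom to reduce $\Delta$ to size $O(R)$.

Let $R_j^2=\frac1n\sum_iR_{ij}^2$. Choose camera 1 with $R_1\le R$. By Prop. 2.2(a) and Markov's inequality, choose camera 2 with $\|e\|\ge c$ and $R_2\le CR$.

*Step 1: First camera.* Taking $G=P_1^+\Delta P_1$ makes $\Delta P_1=0$. Then $P_1\Delta X_i$ is within $O(R_{i1})$ of a multiple of $P_1X_i$. A choice of $s_i$ therefore gives $\Delta X_i=w_iO_1+O(R_{i1})$ for some scalars $w_i$.

*Step 2: Second camera.* We now have
$$P_2X_i\times(\Delta P_2X_i+w_ie)=O(R_{i1}+R_{i2}).\tag{B.3}$$
The inner product with $e$ eliminates $w_i$. By (B.1) and Lemma A.2, $\Pi\Delta P_2=t\Pi P_2+O(R)$. That is, $\Delta P_2=tP_2+eh^\top+O(R)$ for some $h\in\mathbb R^4$.

Take $G=O_1h^\top$ and $t_2=-t$. This makes $\Delta P_2=O(R)$, keeps $\Delta P_1=0$, and affects $\Delta X_i$ only through $w_i$.

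The weights $\omega_i=\|\Pi P_2X_i\|\le1$ are admissible. By (B.3), $\omega_i|w_i|=O(R_{i1}+R_{i2}+R)$. Therefore $\frac1n\sum_i\omega_i^2\|\Delta X_i\|^2\le CR^2$.

*Step 3: All blocks.* We have $\omega_i\|P_jX_i\times\Delta P_jX_i\|\le R_{ij}+\omega_i\|\Delta X_i\|$. By Prop. 2.1, a choice of $t_j$ makes $\|\Delta P_j\|\le C(R_j+R)$.

Next, $\|P_jX_i\times P_j\Delta X_i\|\le R_{ij}+\|\Delta P_j\|$. By Prop. 2.1 again, a choice of $s_i$ makes $\frac1n\sum_i\|\Delta X_i\|^2\le CR^2$.

Thus the original $\Delta$ satisfies $\operatorname{dist}(\Delta,\mathcal G)\le CR$. Let $g$ be its orthogonal projection on $\mathcal G$, so that $\|g\|\le\|\Delta\|$. Then (B.2) bounds $G$, and the bounds on $s$ and $t$ follow. ∎

## C Proofs on the Convergence Guarantees

*Proof of Prop. 3.1.* Here $P_j,X_i$ denote the true blocks.

*Step 1: Completion.* For $a=1,2$,
$$(u_{ij})_a=\sum_{k\ge0}(P_jX_i)_a\,d_{ij}(1-d_{ij}^2)^k .$$
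The $k$-th term is a polynomial of degree at most $2k+2$ in $X_i$. As a matrix it therefore has rank at most $(2k+3)^4$, and its entries are bounded by $(1-\kappa^2)^k$. Every matrix satisfies $\|W\|_{\max}\le\sqrt{\operatorname{rank}W}\max|W_{ij}|$ [23]. So $u$ is feasible, and optimality of $v$ gives
$$\operatorname{Av}_\Omega\|v-u\|^2\le4\operatorname{Av}_\Omega\|u-y\|^2\le C(\varepsilon+\sigma^2).$$

The max norm is submultiplicative under entrywise products. Hence the array $\|v_{ij}-u_{ij}\|^2$ has max norm at most $8\Lambda^2$. By Lemma A.1(b),
$$\operatorname{Av}\|v-u\|^2\le C(\varepsilon+\sigma^2)\le\delta^{16}.$$
The entries of $v$ are bounded by $\Lambda$.

*Step 2: Popular views.* Call camera $j$ *good* if $v_{\cdot j}$ is within $\delta$ of $u_{\cdot j}$ in root mean square. At most $\delta^{14}m$ cameras are not good. So every popular view is within $3\delta$ of the view of a good camera, and hence within $4\delta$ of a true view.

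Conversely, (R1) gives $\|u_{ij}-u_{ij'}\|\le2\kappa^{-2}\|P_j-P_{j'}\|$. Partition the unit sphere of $\mathbb R^{3\times4}$ into $(C/\delta)^{11}$ cells of diameter $\kappa^2\delta/2$. If a cell contains at least $\delta^{13}m$ good cameras, their views are popular. So all but $C\delta^2m$ cameras are good and have popular views.

Label by 1 and 2 true cameras whose views are within $4\delta$ of the two chosen ones. Replacing true views by views within $4\delta$ changes $\varphi(F')$ by $O(\delta\|F'\|)$. By Prop. 2.2(a,c), some popular candidate has $\sigma_8(\hat\varphi)\ge c$. The chosen pair therefore has $\sigma_8(\varphi)\ge c/2$, and Prop. 2.2(b) gives $\|e\|\ge c'$.

*Step 3: Triangulation.* We have $\varphi(\hat F)=O(\delta)$. By Prop. 2.2(b,c), $\hat F$ and $\hat e$ are within $O(\delta)$ of $F_0=\pm F/\|F\|$ and $e_0=\pm e/\|e\|$. So $\hat B=B_0+O(\delta)$, where
$$B_0=-[e_0]_\times F_0=s\Pi B,\qquad c\le|s|\le C .$$

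Define $HX=(P_1X,\ s\,e_0^\top P_2X)$. Since $|e_0^\top P_2O_1|=\|e\|\ge c'$, both $H$ and $H^{-1}$ are bounded. Since $\Pi BP_1=\Pi P_2$, we have $[B_0\,|\,e_0]H=sP_2$.

Write $HX_i=d_{i1}(\tilde u_{i1},w_i)$, so that $|w_i|\le C$. Then $B_0\tilde u_{i1}+w_ie_0$ is parallel to $\tilde u_{i2}$. With $a_i=\tilde u_{i2}\times e_0$, this says that $\tilde u_{i2}\times B_0\tilde u_{i1}=-w_ia_i$.

Put $\xi_i=\delta+\|v_{i1}-u_{i1}\|+\|v_{i2}-u_{i2}\|$, whose root mean square is at most $9\delta$. Then $\hat a_i=a_i+O(\xi_i)$ and $\hat b_i=-w_i\hat a_i+O(\xi_i)$. Consequently
$$\check X_i=\|a_i\|\,d_{i1}^{-1}HX_i+O(\xi_i).$$
Finally, $\|a_i\|=\|\Pi P_2X_i\|/|d_{i2}|$, so the resulting weights are admissible for the copy defined by $H$. ∎

*Proof of Prop. 3.2.* Let $S$ be the set of points satisfying the assumed bound. Let $2c_1$ be the constant of Prop. 2.1. Call camera $j$ *typical* if:

1. it has at most $2pn$ observations;
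2. at most $2\beta pn$ of them involve points outside $S$, and at most $\beta pn$ are outliers;
3. $\sum_{i:(i,j)\in\Omega}\omega_i^2\|P_jX_i\times MX_i\|^2\ge c_1pn$ for all unit $M\perp P_j$.

Let $T$ be the set of cameras violating 3, and choose a violating $M_j$ for each. The array $\mathbf 1_T(j)\,\omega_i^2\|P_jX_i\times M_jX_i\|^2$ has $\operatorname{Av}\ge2c_1|T|/m$ and $\operatorname{Av}_\Omega\le c_1|T|/m$. By Lemma A.1(b), $|T|\le C\varepsilon m$.

The arrays $\mathbf 1_T(j)$ and $\mathbf 1_T(j)\mathbf 1_{S^c}(i)$, for the corresponding violating sets $T$, treat condition 1 and the first half of 2 in the same way. At most $\varepsilon m/\beta$ cameras have too many outliers. So all but $C\varepsilon m$ cameras are typical.

For a typical camera, apply Lemma A.3 with
$$D=pn,\qquad A_iM=\tilde u_{ij}\times M\omega_iX_i,\qquad\hat A_iM=\tilde y_{ij}\times M\check X_i .$$
Let $I_b$ consist of the at most $3\beta pn$ observations counted in 2. On $I_g$ we have $\|\hat A_i-A_i\|\le C(r+\sigma)$. For unit $M\perp P_j$, condition 3 gives
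$$\textstyle\sum_{I_g}\|A_iM\|\ge C^{-1}\sum_{I_g}\|A_iM\|^2\ge C^{-1}(c_1-C\beta)pn .$$
For small $\beta$ the lemma applies, and $\hat P_j=\pm P_j+O(r+\sigma)$.

For the points, repeat the argument with $A_jZ=\tilde u_{ij}\times P_jZ$, $\hat A_jZ=\tilde y_{ij}\times\hat P_jZ$ and the second bound of Prop. 2.1. The typical cameras play the role of $S$, which is allowed because $C\varepsilon\le\beta$. ∎

*Proof of Prop. 3.3.* Choose the signs of the blocks of $\theta$ to match $\hat\theta$. Call an observation *clean* if it is not an outlier and both its blocks are accurate. By uniformity, at most $C\alpha pmn$ observations are not clean. Every clean observation is kept, since it has $\|\rho_{ij}(0)\|\le\sigma+2r/\kappa$.

*Step 1: A feasible point.* Let $\Delta^\circ$ equal $\theta-\hat\theta$ on accurate blocks and zero elsewhere. On a clean observation,
$$\rho_{ij}(\Delta^\circ)=\tilde y_{ij}\times(P_jX_i-\Delta^\circ P_j\,\Delta^\circ X_i)=O(\sigma+r^2).$$
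On any other kept observation, $\rho_{ij}(\Delta^\circ)=O(r)$. So the objective is at most $C\eta^2r^2pmn$ at $\Delta^\circ$, and therefore also at the minimiser $\Delta$.

*Step 2: From the sample to complete data.* Let $E=(\Delta-\Delta^\circ)/r$, so that $\|E\|_\infty\le2$. On clean observations,
$$R_{ij}(E)\le\|\rho_{ij}(\Delta)-\rho_{ij}(\Delta^\circ)\|/r+C(r+\sigma).$$
On the others, $R_{ij}(E)\le C$. Hence $\operatorname{Av}_\Omega R_{ij}(E)^2\le C\eta^2$.

The array $R_{ij}(E)^2$ is a fixed polynomial in bounded blocks. Although $E$ depends on $\Omega$, Lemma A.1(b) applies and gives $R(E)\le C\eta$.

*Step 3: The new copy.* By Prop. 2.3, $E=g+E'$ with $\|G\|\le C$ and $\|E'\|\le C\eta$. By Markov's inequality, all but a fraction $\beta/2$ of the cameras and of the points have a block of $E'$ of norm $O(\eta)$. For these blocks $|s_i|,|t_j|\le C$. If they are also accurate, then
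$$\hat X_i+\Delta X_i=(1+rs_i)(I+rG)X_i+O(\eta r),$$
$$\hat P_j+\Delta P_j=(1+rt_j)P_j(I+rG)^{-1}+O(\eta r).$$
Normalise, and use $\alpha\le\beta/2$. ∎

*Proof of Thm. 3.1.* Fix the constants of Props. 3.2 and 3.3 for all copies whose condition number is at most twice the bound in Prop. 3.1. Then choose $r_0$, $\delta$ and $\varepsilon_0$ sufficiently small, in this order.

By Prop. 3.1, Markov's inequality and Prop. 3.2, step 4 gives an $(r_0,C\varepsilon)$-close estimate. Suppose an iteration starts from an $(r,C\varepsilon)$-close estimate with $r>\tau\ge C\sigma$. By Props. 3.3 and 3.2, it ends with one that is $(r',C\varepsilon)$-close, where
$$r'\le C'(\sqrt\varepsilon\,r+r^2+\sigma)\le r/2 .$$
The changes of copy multiply the condition number by at most $\prod_k(1+C2^{-k}r_0)\le2$. So the constants remain valid throughout. ∎

*Proof of Thm. 4.1(a).* We have $n(1-p)^m\le\mu$, $m(1-p)^n\le\mu$ and $p\le1/2$. These imply $p\ell\ge\frac12\log N$ for large $N$. By Lemma A.1(a) and Thm. 3.1, the estimate computed from $\Omega_1$ is, with high probability, $(\tau,\alpha)$-close to a bounded copy, with $\alpha\to0$. That copy is in general position with parameter $c\gamma$.

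*Step 1: Solved blocks are accurate.* Condition on $\Omega_1$. A given camera has $qn/4$ or more inaccurate neighbours in $\Omega_2$ with probability at most $(4e\alpha)^{qn/4}\le N^{-2}$. The same bound holds for points, with $m$ in place of $n$.

So with high probability, every initially solved camera is consistent with at least six accurate points, and every initially solved point with at least two accurate cameras. By Def. 4.1 their errors are at most $C\tau/\gamma$. Each of the at most $N$ later steps multiplies the largest error by at most $C/\gamma$.

A pair in $\Omega_2$ with two accurate blocks is consistent. By Chebyshev's and Markov's inequalities, all but a fraction $o(1)$ of the cameras and of the points are therefore initially solved.

*Step 2: Every block becomes solved.* Suppose that $a=xm$ cameras and $b=yn$ points remain unsolved, with $a+b\ge1$ and $x,y\le1/64$. Each of these cameras has at most five neighbours among the other $n-b$ points. Each of these points has at most one neighbour among the other $m-a$ cameras. We show that with high probability $\Omega$ has no such pair of sets.

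Put $e^{-L_1}=\mathbb P[\mathrm{Bin}(n,p)\le5]$, $e^{-L_2}=\mathbb P[\mathrm{Bin}(m,p)\le1]$ and $w=\log(1/\mu)$. Then $L_1\ge\log m+w$ and $L_2\ge\log n+w$. Chernoff's bound gives $L_1\ge pn/8$ and $L_2\ge pm/8$. Also,
$$\mathbb P[\mathrm{Bin}(n-b,p)\le5]\le(1-p)^{-b}e^{-L_1}\le e^{2pb-L_1},$$
and likewise for points. The $a+b$ events involve disjoint pairs. So the expected number of such sets is at most
$$(e/x)^a(e/y)^b\exp(-aL_1-bL_2+4pab).$$

Suppose $y\le x$; the other case is symmetric. Then $4pab\le32xaL_1$, and
$$1+\log\tfrac1x-(1-32x)L_1\le1-\log a+32x\log m-\tfrac w2\le13-\tfrac w2 .$$
The last step uses $32x\log m\le\frac12\log a+32x\log\frac1x$. If $b\ge1$, we also have $1+\log\frac1y-L_2\le1-w$. The expected number is thus at most $e^{(a+b)(13-w/2)}$. Its sum over $a+b\ge1$ tends to zero, since $w\to\infty$. ∎

*Proof of Thm. 4.1(b).* One of the two terms of $\mu$ is at least $\mu/2$. Degrees on one side of the graph are independent, so a deficient block exists with probability at least $1-e^{-\mu/2}$. It can be moved slightly, in a direction other than rescaling, without changing any observation.

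The new scene is not a copy, because the blocks on the other side force $H$ to be scalar. If all points are fixed, this follows from (B.2). If all cameras are fixed, then $P_1H\propto P_1$ gives $H=tI+O_1h^\top$. Then $P_2H\propto P_2$, for a camera with $e\ne0$, forces $h=0$. ∎

## D Proofs on Stability

By Lemma A.1(c) and the chi-square tail bound, the following holds with probability $1-O(N^{-4})$ for every $j$:
$$\textstyle\sum_{i:(i,j)\in\Omega}(1+\|z_{ij}\|^2)\le Cpn .\tag{D.1}$$
The same holds for every $i$, with the sum over $j$ and the bound $Cpm$. We refer to both bounds as (D.1).

*Proof of Prop. 5.1.* By (D.1), at most $Cpmn/t^2$ observations have $\|z_{ij}\|>t$. Take $t$ to be a large constant and regard these as outliers. Thm. 3.1 applied to $\Omega_1$ gives an estimate that is $(\tau,\beta)$-close to a bounded copy $\theta'$.

This copy and the set of accurate points are independent of $\Omega_2$. By Lemma A.1(c), applied entrywise to the quadratic forms, conditions 1–3 in the proof of Prop. 3.2 hold on $\Omega_2$ for *every* camera. The analogous conditions hold for every point. Here no observation is counted as an outlier.

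Instead, (D.1) bounds $\sum_{I_g}\|\hat A_l-A_l\|$ by $C(\tau+\sigma)D$ for every block. Lemma A.3, applied to the cameras and then to the points, gives $\|\theta^0-\theta'\|_\infty\le C(\tau+\sigma)\le\delta_0$. ∎

*Proof of Prop. 5.2.*

*Step 1: The linearised problem.* At a scene $\theta$, put
$$Q_\Omega(\Delta)=\operatorname{Av}_\Omega\|Du_{ij}(\theta)\Delta\|^2,\qquad Q(\Delta)=\operatorname{Av}\|Du_{ij}(\theta)\Delta\|^2 .$$
The derivative is
$$Du_{ij}(\theta)\Delta=d_{ij}^{-1}[I_2\,|\,{-u_{ij}}](\Delta P_jX_i+P_j\Delta X_i).$$
The matrix $[I_2\,|\,{-u_{ij}}]$ has kernel $\mathbb RP_jX_i$ and non-zero singular values at least one. Hence $Q\ge cR^2$ at every regular scene.

At $\theta^\star$, expand the square in $Q_\Omega-Q$. The terms involving a single block are controlled by the sums in Lemma A.1(c). The mixed terms are controlled by its spectral bound. So $|Q_\Omega-Q|\le C\varepsilon\|\Delta\|^2$, with $\varepsilon$ as small a constant as we wish.

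For a bounded copy $\theta'=(t_jP_j^\star H^{-1},s_iHX_i^\star)$ we have
$$u_{ij}(\theta'+\Delta)=u_{ij}(\theta^\star+\Delta^\star),\qquad\Delta^\star=\big(t_j^{-1}\Delta P_jH,\ s_i^{-1}H^{-1}\Delta X_i\big),\tag{D.2}$$
and $\|\Delta^\star\|\le C\|\Delta\|$. The bound on $Q_\Omega-Q$ therefore holds at all bounded copies simultaneously. From now on $Q_\Omega$ and $R$ refer to the copy $\theta'$ of Prop. 5.1.

*Step 2: The Hessian.* For small $r$, depths are bounded away from zero within blockwise distance $2r$ of $\theta'$. So $u_{ij}$ has bounded first and second derivatives there. For $\theta\in\mathcal B$,
$$D^2f(\theta)[\Delta,\Delta]=\operatorname{Av}_\Omega\Big(\|Du_{ij}(\theta)\Delta\|^2+\big\langle u_{ij}(\theta)-y_{ij},\,D^2u_{ij}(\theta)[\Delta,\Delta]\big\rangle\Big).$$
Each summand differs from the corresponding summand of $Q_\Omega$ by at most $C(r+\sigma\|z_{ij}\|)(\|\Delta P_j\|^2+\|\Delta X_i\|^2)$. By (D.1),
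$$|D^2f(\theta)[\Delta,\Delta]-Q_\Omega(\Delta)|\le C(r+\sigma)\|\Delta\|^2 .$$
This gives the upper bound in the proposition.

For $\Delta\in\mathcal T$, write $\Delta=g+\Delta'$ as in Prop. 2.3. Since $\|\theta'-\theta^0\|_\infty\le\delta_0$, we have $\Pi_{\mathcal T}g=\Gamma(G)+O(\delta_0\|\Delta\|)$. Therefore
$$\|\Delta\|\le\|\Pi_\Gamma\Delta\|+CR(\Delta)+C\delta_0\|\Delta\| .$$
Absorbing the last term and using Step 1,
$$D^2f_\Gamma(\theta)[\Delta,\Delta]\ge cR(\Delta)^2+\|\Pi_\Gamma\Delta\|^2-C(\varepsilon+r+\sigma)\|\Delta\|^2\ge c'\|\Delta\|^2 .$$

*Step 3: The copy $\theta^\circ$.* By (B.2) and $\|\theta'-\theta^0\|_\infty\le\delta_0$, we have $\|\Gamma(G)\|\ge c\|G\|$. For small traceless $G$, let $\theta(G)$ be the copy of $\theta'$ with $H=I+G$, with its blocks rescaled to lie in $\theta^0+\mathcal T$. Blockwise,
$$\theta(G)-\theta^0=\Gamma(G)+O(\delta_0+\|G\|^2).$$
So the continuous map $G\mapsto G-\Gamma^+(\theta(G)-\theta^0)$ sends a ball of radius $C\delta_0$ into itself. By Brouwer's theorem it has a fixed point $G$. The copy $\theta^\circ=\theta(G)$ satisfies $\Pi_\Gamma(\theta^\circ-\theta^0)=0$ and $\|\theta^\circ-\theta^0\|_\infty\le C'\delta_0\le r$. ∎

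*Proof of Thm. 5.1.* Choose $r$, $\delta_0$ and $\tau$ as in Props. 5.1 and 5.2. Let $\nu$ be the inverse of the upper constant in Prop. 5.2. Then (5.1) is a contraction of $\mathcal B$ with factor $1-c$. Its fixed point is the minimiser $\bar\theta$ of $f_\Gamma$ on $\mathcal B$.

Strong convexity and the optimality of $\bar\theta$ give
$$c\|\bar\theta-\theta^\circ\|\le\|\nabla f_\Gamma(\theta^\circ)\|\le C\|\nabla f(\theta^\star)\| .$$
The second inequality uses (D.2) and the vanishing of the penalty at $\theta^\circ$.

Given $\Omega$, the differential
$$Df(\theta^\star)\Delta=-\sigma\operatorname{Av}_\Omega\langle z_{ij},Du_{ij}(\theta^\star)\Delta\rangle$$
is a centred Gaussian functional. If all degrees are at most twice their means, then
$$\mathbb E\|\nabla f(\theta^\star)\|^2\le\frac{C\sigma^2N|\Omega|}{(pmn)^2}\le\frac{C'\sigma^2N}{pmn},$$
and $\|\nabla f(\theta^\star)\|$ is a $C\sigma/\sqrt{pmn}$-Lipschitz function of $z$. By Gaussian concentration it is at most $C\sigma\sqrt{N/(pmn)}$ with probability at least $1-e^{-N}$. The triangle inequality completes the proof. ∎
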